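\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\K{\mathbb K}
\renewcommand\P{\mathbb P}
\newcommand\calo{\mathcal O}
\newcommand\cali{\mathcal I}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\fp{\mathfrak p}
\DeclareMathOperator\HF{HF}
\DeclareMathOperator\HP{HP}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\ini{in}

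\begin{document}

\title{On the postulation of arbitrarily many fat flats:\\ a polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a general union of pairwise disjoint fat linear subspaces of $\P^n$ has the expected Hilbert function in every degree exceeding a polynomial in the largest multiplicity. The polynomial depends only on $n$. The number of subspaces is arbitrary, their dimensions and multiplicities may differ, and one multiplicity may even be proportional to the degree. This is an effective form, with multiplicities, of a conjecture of Carlini, Catalisano and Geramita in large degree. It also extends the asymptotic theorem of Alexander and Hirschowitz on $\P^n$ from fat points to fat flats.

\medskip\noindent\textbf{Keywords}\enspace fat flats, maximal rank, Hilbert functions, generic initial ideals

\smallskip\noindent\textbf{Mathematics Subject Classification (2020)}\enspace 14C20, 13D40, 14N20, 13P10
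\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero and let $S$ be the homogeneous coordinate ring of $\P^n$, $n\ge2$. For a closed subscheme $X\subset\P^n$ with saturated ideal $I_X$ we write $\HF_X(d)=\dim[S/I_X]_d$ for the Hilbert function and $\HP_X$ for the Hilbert polynomial. A \emph{flat} is a proper linear subspace $\Lambda\subset\P^n$, and the \emph{fat flat} $\mu\Lambda$ is the scheme defined by $I_\Lambda^\mu$.

\begin{definition}[Expected Hilbert function]
The scheme $X$ has the \emph{expected Hilbert function} in degree $d$ if
\begin{equation}\label{eq:expected}
\HF_X(d)=\min\left\{\binom{d+n}{n},\ \HP_X(d)\right\}.
\end{equation}
\end{definition}

Hartshorne and Hirschowitz \cite{HH82} proved \eqref{eq:expected} for general lines. Carlini, Catalisano and Geramita \cite{CCG10} conjectured it for every general union of pairwise disjoint reduced flats. Beyond lines this problem has remained largely open; see the introduction of \cite{HHT26}, where the order of growth of the regularity is determined.

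With multiplicities, \eqref{eq:expected} can fail in low degrees, so one asks for a degree from which it holds regardless of the number of components. For fat points of bounded multiplicity such a degree exists by the asymptotic theorem of Alexander and Hirschowitz \cite{AH00}. For flats of positive dimension, the published results that we know of treat reduced lines together with comparatively few fat components: one fat point \cite{CCG16}, one double line \cite{Ala19}, or several double lines and sufficiently many reduced ones \cite{Bal21}. Our starting point is the theorem of Bauer, Di Rocco, Schmitz, Szemberg and Szpond \cite{BDSSS19}, which gives \eqref{eq:expected} for general lines and one $m$-fold line in $\P^3$ when $d\ge3\binom{m+1}{3}$. We show that a polynomial bound persists when all components are fat, in every $\P^n$, and for flats of all dimensions that allow them to be disjoint.

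\begin{maintheorem}
For every $n\ge2$ there is a computable constant $A=A(n)$ with the following property. Let $\Lambda_0,\dots,\Lambda_s\subset\P^n$ be general flats of given dimensions. Assume that they are pairwise disjoint and that $\dim\Lambda_i<n/2$ for $i\ge1$. Let $m_0,\dots,m_s$ and $m$ be positive integers with $m_1,\dots,m_s\le m$. Then
$$X=m_0\Lambda_0\cup m_1\Lambda_1\cup\dots\cup m_s\Lambda_s$$
has the expected Hilbert function in every degree $d\ge\max\{Am_0,\ (2m)^A\}$.
\end{maintheorem}

The condition $\dim\Lambda_i<n/2$ is automatic if $\Lambda_0$ has the largest dimension. Thus every general disjoint union of fat flats is covered. In the situation of \cite{BDSSS19} we have $m=1$, and the bound is linear in the multiplicity of the fat line.

\begin{corollary}\label{cor:all}
There is a constant $A'=A'(n)$ such that, for every general union $X\subset\P^n$ of at least $(2m)^{A'}$ pairwise disjoint fat flats of multiplicities at most $m$, the restriction map $S_d\to H^0(\calo_X(d))$ has maximal rank for all $d\ge0$.
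\end{corollary}

Indeed, let $d_0=\lceil\max\{Am,(2m)^A\}\rceil$. If $X$ has at least $\binom{d_0+n}{n}$ components, the Main Theorem gives $[I_X]_{d_0}=0$, and this settles the lower degrees.

The works cited above on postulation use the m\'ethode d'Horace. For flats of dimension close to $n/2$ this is hard to control, because flats specialized into a hypersurface meet one another. Our proof uses no hypersurface sections. It first shows that failure is confined to a \emph{critical range} of virtual dimensions around zero, and then shrinks this range until it disappears.

The first step (Section~\ref{sec:away}) rests on a stabilization argument from the theory of secant varieties, due to {\AA}dlandsvik \cite{Adl88} and developed for group actions by Taveira Blomenhofer and Casarotti \cite{BC23}. We combine it with an estimate for generic initial ideals, which replaces the irreducibility of the representation. Next we let groups of flats collide (Section~\ref{sec:limits}). The limits have embedded components that can move while the rest of the scheme stays fixed. Gaining freedom from embedded points is an idea of \cite{HH82}, and it underlies the sundials of \cite{CCG11} and the zig-zags of \cite{BDSSS19}. Here we use embedded components of every dimension, and each dimension shrinks the critical range further (Section~\ref{sec:proof}). In the last step we construct two limits of the same group of fat flats which differ in exactly one linear condition, and Rado's theorem on independent transversals closes the gap.

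\section{Preliminaries and auxiliary results}

The Main Theorem concerns the generic rank of matrices defined over $\mathbb Q$, so we may assume that $\K$ is uncountable. We fix $n$, $m$, $m_0$, $d$ and $\Lambda_0$, and put
$$r=\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad \sigma_e=\binom{e+n}{n},\qquad \sigma=\sigma_d .$$

A number is called \emph{bounded} if its absolute value is at most $(2m)^a$, with $a$ depending only on $n$. We write $O^*(d^j)$ for a bounded multiple of $d^j$. Only finitely many such exponents $a$ occur in the proof, and each is computable. By taking $A$ large we may therefore assume throughout that \emph{$d$ exceeds every bounded number that occurs, and $m_0/d$ is smaller than every positive constant depending only on $n$ that occurs.} In particular, a term $O^*(d^{n-1})$ is smaller than any fixed fraction of $\sigma$. We often use that, among the monomials of degree $e$, the fraction in which a given variable has exponent less than $b$ is at most $nb/e$.

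A subscheme is \emph{bounded} if its ideal sheaf has bounded regularity. By Mumford's theorem \cite[Lecture 14]{Mum66}, this regularity is at most a polynomial, depending only on $n$, in the coefficients of the Hilbert polynomial. Conversely, a bounded scheme has a Hilbert polynomial with bounded coefficients, by interpolation. A monomial ideal generated in bounded degrees defines a bounded scheme, by the Taylor resolution. We call a subscheme \emph{small} if it is bounded, has dimension at most $r$, and is disjoint from $\Lambda_0$.

\begin{lemma}\label{lem:onto}
Let $E$ be disjoint from $\Lambda_0$, with $b$-regular ideal sheaf. If $e\ge j+b$, then $[I_{\Lambda_0}^j]_e\to H^0(\calo_E(e))$ is surjective, and the target has dimension $\HP_E(e)$.
\end{lemma}

\begin{proof}
The sheaf $\cali_{\Lambda_0}^j$ has a linear resolution. It stays exact after tensoring with $\cali_E$, because at each point one of the two ideal sheaves is free. So $\cali_{\Lambda_0}^j\cap\cali_E=\cali_{\Lambda_0}^j\otimes\cali_E$ is $(j+b)$-regular. This gives surjectivity, and the regularity of $\cali_E$ gives the dimension.
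\end{proof}

Let $V=[I_{\Lambda_0}^{m_0}]_d$ and let $G\subset\GL_{n+1}$ be the stabilizer of $\Lambda_0$. We have $\dim V\ge3\sigma/4$. The group $G$ is connected and acts transitively on the flats of a given dimension that are disjoint from $\Lambda_0$. The $G$-stable subspaces of $V$ are the spaces $[I_{\Lambda_0}^j]_d$ with $j\ge m_0$. Indeed, the successive quotients are irreducible and pairwise non-isomorphic under a Levi subgroup, and the Lie algebra of the unipotent radical maps each of them nontrivially to the next.

\begin{definition}[Types and configurations]
A \emph{type} is a subspace $T\subset V^*$, and its \emph{cost} is $c(T)=\dim T$. We allow the same subspace to occur with different labels, and then count it as different types. A small scheme $E$ is identified with the type $(V\cap I_E)^\perp$, of cost $\HP_E(d)=O^*(d^r)$.

A \emph{configuration} $\cC$ is a finite list of translates $g_iT_i$ of types, called its \emph{members}, where the $g_i\in G$ are general and independent. We write $W(\cC)\subset V$ for the subspace annihilated by all members, and put
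$$h(\cC)=\dim W(\cC),\qquad v(\cC)=\dim V-\sum_i c(T_i).$$
We call $v(\cC)$ the \emph{virtual dimension}. Always $h(\cC)\ge v(\cC)$, and $\cC$ is \emph{independent} if equality holds. To \emph{add a round} to $\cC$ is to add one new member of each type occurring in $\cC$. The result is denoted by $\cC^+$.
\end{definition}

The next lemma is the stabilization argument of \cite{Adl88,BC23}, in a form that allows several types and some fixed members.

\begin{lemma}[Stabilization]\label{lem:stab}
Let $\cF\sqcup\cA$ be a dependent configuration with $\cF$ independent. Fix the members of $\cF$ and put $W=W(\cF)$. Assume that a general member of each type $T$ in $\cA$ imposes $c(T)$ conditions on $W$. Let $L$ be the sum of the costs of the distinct types in $\cA$.

Then there are a configuration $\cA'$, obtained by adding fewer than $L$ rounds to $\cA$, a subspace $W'\subset W$, and integers $a(T)\ge0$, not all zero, such that a general member of type $T$ imposes exactly $c(T)-a(T)$ conditions on $W'$ and
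\begin{align}
\dim W-\dim W'&\le\sum_{\cA'}a(T_i),\label{eq:stab1}\\
\dim W'&=h(\cF\sqcup\cA')+\sum_{\cA'}\big(c(T_i)-a(T_i)\big).\label{eq:stab2}
\end{align}
If $\cF$ is empty, then $W'$ is $G$-stable.
\end{lemma}

\begin{proof}
We regard the members of $\cA$ as subspaces of $W^*$ and write $\langle\cA\rangle$ for their span. For a new general member $gT$ of a type in $\cA$, put $K(gT;\cA)=gT\cap\langle\cA\rangle$. The sum of the dimensions of these spaces over the distinct types is at least $1$, by dependence, and at most $L$. No summand decreases when a round is added. So after fewer than $L$ rounds we reach $\cA'$ with
$$\dim K(gT;\cA')=\dim K(gT;\cA'^+)=:a(T)\quad\text{for every }T.$$

Let $\cA''$ arise from $\cA'$ by replacing one member by a new one of the same type. Both are contained in one realization of $\cA'^+$, so $K(gT;\cA')=K(gT;\cA'')$. Replacing the members one at a time, we see that this space does not depend on their positions. We denote it by $K(gT)$. Let $\Omega\subset W^*$ be the span of the spaces $K(gT)$, for all $T$ and general $g$, and put $W'=\Omega^\perp$. If $\cF$ is empty, the construction is $G$-equivariant. We have $\Omega\subset\langle\cA'\rangle$, and therefore $gT\cap\Omega=K(gT)$. This gives the number of conditions imposed on $W'$.

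Consider a linear relation $\varphi+\sum_i\varphi_i=0$ with $\varphi\in gT$ and $\varphi_i\in g_iT_i$, the sum being over $\cA'$. For each $i$, the members involved other than $g_iT_i$ form part of a realization of $\cA'^+$. Hence $\varphi_i\in K(g_iT_i)$. It follows first that $\Omega=\sum_iK(g_iT_i)$, which gives \eqref{eq:stab1}. Taking $\varphi=0$, it then follows that $\langle\cA'\rangle/\Omega=\bigoplus_i g_iT_i/K(g_iT_i)$, which gives \eqref{eq:stab2}.
\end{proof}

\begin{lemma}\label{lem:half}
Let $\eta>0$ depend only on $n$ and let $\eta d\le e\le d$. Consider general $G$-translates $E_i$ of a bounded number of small schemes, with any number of repetitions. If $\sum_i\HP_{E_i}(e)\le\sigma_e/2$, then the $E_i$ impose $\sum_i\HP_{E_i}(e)$ independent conditions on $[I_{\Lambda_0}^{m_0}]_e$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:stab} in degree $e$ with $\cF$ empty. We get $W'=[I_{\Lambda_0}^j]_e$ for some $j$. Since some $a(T)$ is nonzero, Lemma~\ref{lem:onto} gives $j>e-b$ with $b$ bounded. Hence $\dim W'=O^*(d^{n-1})$. The added rounds cost at most $L^2=O^*(d^{2r})$, so \eqref{eq:stab2} gives $\dim W'\ge3\sigma_e/4-\sigma_e/2-O^*(d^{2r})$. As $2r\le n-1$, this is a contradiction.
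\end{proof}

\section{Nonspeciality away from the critical range}\label{sec:away}

A set of monomials of one degree in ordered variables is \emph{strongly stable} if it is closed under replacing a factor of a monomial by an earlier variable. In characteristic zero, the initial monomials of a space of forms in general coordinates form a strongly stable set \cite[Section 15.9]{Eis95}. We need the following estimate, which is in the spirit of the theorems of Macaulay and Green \cite{Gre89}.

\begin{lemma}\label{lem:shadow}
There is a constant $0<\kappa_0\le1$, depending only on $n$, with the following property. Let $\cG$ be a strongly stable set of monomials of degree $e$ in $x_0,\dots,x_k$, where $k\le n$. For $0\le i\le e$ let $\xi^{(i)}$ be the fraction of the monomials of degree $e-i$ that do not belong to $\cG^{(i)}=\{u: ux_k^i\in\cG\}$, and put $\xi=\xi^{(0)}$. Then $\xi^{(i)}\ge\xi$ for all $i$, and
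$$\xi^{(i)}\ge\xi+\kappa_0\,\xi(1-\xi)\qquad\text{for } i\ge e/4 .$$
\end{lemma}

\begin{proof}
We use induction on $k$. The cases $k=0$ and $e=0$ are trivial. Let $\zeta_i$ be the fraction missing from $\cG$ among the monomials in which $x_k$ has exponent exactly $i$. If $ux_k^i\in\cG$, then $ux_{k-1}^i\in\cG$. The induction hypothesis, applied to the monomials of $\cG$ free of $x_k$, therefore gives $\zeta_i\ge\zeta_0$, with a gain of a constant times $\zeta_0(1-\zeta_0)$ for $i\ge e/4$. The monomials with $i\ge e/4$ form at least a constant fraction of all monomials. Averaging, we get $\xi\ge\zeta_0+\kappa'\zeta_0(1-\zeta_0)$ with a constant $0<\kappa'\le1$. Distinguishing the cases $\zeta_0\le\xi/2$ and $\zeta_0>\xi/2$, we obtain $\xi-\zeta_0\ge\frac12\kappa'\xi(1-\xi)$.

Counting separately the monomials that are and are not divisible by $x_k$ gives
$$\xi^{(1)}-\xi=\frac ke(\xi-\zeta_0)\ge\frac{\kappa'}{2e}\,\xi(1-\xi).$$
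This applies to each of the strongly stable sets $\cG^{(i)}$, so $\xi^{(i)}$ is nondecreasing. Let $i\ge e/4$. Either $\xi^{(i)}\ge(1+\xi)/2$, or each of the first $i$ steps gains at least $\kappa'\xi(1-\xi)/(4e)$. In both cases $\xi^{(i)}\ge\xi+\kappa'\xi(1-\xi)/16$.
\end{proof}

We fix the constants
$$\kappa=2^{-n-1}\kappa_0,\qquad \beta=\frac{\kappa^2}{100},\qquad \eta=\frac{\beta}{3n},\qquad \delta=\frac{\eta^n}{4}.$$

\begin{definition}[Admissible configurations]
The \emph{basic types} are the fat flats $\mu\Lambda$ disjoint from $\Lambda_0$, one for each possible pair $(k,\mu)$ with $k=\dim\Lambda\le r$ and $\mu\le m$. An \emph{auxiliary type} is a type together with a small scheme, its \emph{envelope}, whose type contains it. A small scheme is its own envelope. The \emph{load} of a configuration is the sum of the costs of the envelopes of its auxiliary members. A configuration is \emph{admissible} if it involves only basic types and at most $2n$ auxiliary types, and its load is at most $\delta\sigma$.
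\end{definition}

The basic type $(k,\mu)$ has cost at most $m^n(d+1)^k$. The sum of the costs of all basic types is therefore at most $L_0=nm^{n+1}(d+1)^r$.

\begin{proposition}\label{prop:window}
Put $\omega_0=L_0^2+1$. An admissible configuration $\cC$ is independent if $v(\cC)\ge\omega_0$, and has $h(\cC)=0$ if $v(\cC)\le-\omega_0$.
\end{proposition}

It will be essential that $\omega_0$ does not depend on the sizes of the auxiliary types.

\begin{proof}
Let $\cF$ consist of the auxiliary members and put $W=W(\cF)$. By Lemma~\ref{lem:half}, applied to the envelopes, $\cF$ is independent.

For a basic type $(k,\mu)$ choose general coordinates $x_0,\dots,x_k,y_1,\dots,y_{n-k}$, in this order, and put $\Lambda=\{y=0\}$. Order the monomials of each degree so that smaller $y$-degree comes first, with ties broken lexicographically. The number of conditions that $\mu\Lambda$ imposes on a space of forms is then the number of its initial monomials of $y$-degree less than $\mu$.

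Let $D=\lceil\eta d\rceil$. In degree $D$ the envelopes have total cost at most $\delta\sigma\le\sigma_D/4$. Apply Lemma~\ref{lem:half} to them and the reduced flat $\Lambda$. It shows that the forms of degree $D$ vanishing on $m_0\Lambda_0$ and on the envelopes restrict onto $\K[x]_D$. Multiplying these forms by monomials, we find:
\begin{equation}\label{eq:big}
\text{every monomial of degree $d$ and $x$-degree at least $D$ is initial for $W$.}
\end{equation}
In particular, a general basic member imposes independent conditions on $W$.

\medskip\noindent\textbf{Claim.} \emph{Suppose that Lemma~\ref{lem:stab} is applied to $\cF$ and a configuration of basic members, and that $v(\cF\sqcup\cA')\ge-\beta\sigma$. Then $W'=0$, and so $h(\cF\sqcup\cA')=0$.}

\medskip
For a type $T=(k,\mu)$ in $\cA'$ let $\cG$ be the set of initial monomials of $W'$, in the coordinates and order just described. For an exponent vector $\alpha$ let $\xi(\alpha)$ be the fraction of the monomials $u\in\K[x]_{d-|\alpha|}$ with $uy^\alpha\notin\cG$. Let $\xi_T$ be this fraction for $y^\alpha=y_{n-k}^{\mu-1}$. Strong stability and Lemma~\ref{lem:shadow} give two comparisons.
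\begin{itemize}
\item[(a)] If $|\alpha|<\mu$, then $uy_{n-k}^{\mu-1}\in\cG$ implies $ux_k^{\mu-1-|\alpha|}y^\alpha\in\cG$. So $\xi(\alpha)\le\xi_T$, and consequently $a(T)\le\xi_T\,c(T)$.
\item[(b)] If $\alpha_{n-k}\ge\mu-1$, then $uy^\alpha\in\cG$ implies $ux_k^{|\alpha|-\mu+1}y_{n-k}^{\mu-1}\in\cG$. So $\xi(\alpha)\ge\xi_T$. If moreover $|\alpha|\ge d/2$, then $\xi(\alpha)\ge\xi_T+\kappa_0\xi_T(1-\xi_T)$.
\end{itemize}
Let $\xi$ be the largest of the $\xi_T$, and work with a type attaining it. By (a), $\xi>0$. The monomials with $\alpha_{n-k}<\mu-1$ form a fraction at most $nm/d$ of all monomials. Together with those of $x$-degree less than $D$ they form a fraction at most $\beta$. Those with $|\alpha|\ge d/2$ form a fraction at least $2^{-n}$. Put $w=\dim W'/\sigma$. From (b) and \eqref{eq:big} we get
\begin{align}
\dim W-\dim W'&\ge\sigma\xi\big(1-\beta+\kappa(1-\xi)\big),\label{eq:low}\\
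w&\le nm/d+(1-\xi)(1-\kappa\xi).\label{eq:up}
\end{align}

Let $\Theta$ be the total cost of $\cA'$. The hypothesis of the Claim gives $\Theta\le(1+\beta)\sigma$. By \eqref{eq:stab1} and (a), the left side of \eqref{eq:low} is at most $\xi\Theta$. Hence $\Theta\ge(1-\beta)\sigma$ and $\kappa(1-\xi)\le2\beta$, and in particular $\xi\ge1/2$. Now \eqref{eq:stab2} and (a) give $w\ge(1-\xi)(1-\beta)$. Comparing with \eqref{eq:up} we obtain $1-\xi\le4nm/(\kappa d)$, and so
\begin{equation}\label{eq:tiny}
w\le\frac{5nm}{\kappa d}.
\end{equation}

Suppose that $w>0$, and consider again any type $T=(k,\mu)$ in $\cA'$. After setting $x_0=1$, the set $\cG$ becomes a subset of $\mathbb N^n$ closed under decreasing coordinates. By the Loomis--Whitney inequality \cite{LW49}, one of its projections to $k$ coordinates has at least $|\cG|^{k/n}$ elements. This projection is contained in $\cG$, and by strong stability it injects into $\cG\cap\K[x]$. Since $c(T)\le n!\,m^n\sigma^{k/n}$ and $k<n/2$, we get
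$$\frac{c(T)-a(T)}{c(T)}\ge\frac{(w\sigma)^{k/n}}{n!\,m^n\sigma^{k/n}}\ge\frac{\sqrt w}{n!\,m^n}.$$
Then \eqref{eq:stab2} and $\Theta\ge\sigma/2$ give $\sqrt w\ge1/(2\,n!\,m^n)$. This contradicts \eqref{eq:tiny}, and the Claim follows.

\medskip
Let $v(\cC)\ge\omega_0$. If $\cC$ were dependent, Lemma~\ref{lem:stab} would produce $\cA'$ with $v(\cF\sqcup\cA')\ge\omega_0-L_0^2>0$, contrary to the Claim.

Let $v(\cC)\le-\omega_0$. Since $v(\cF)>0$, we may delete basic members and assume $v(\cC)>-\omega_0-L_0$. Now delete $L_0$ further members of each basic type, or all of them if there are fewer. The result still has negative virtual dimension, so it is dependent. The configuration $\cF\sqcup\cA'$ obtained from it by Lemma~\ref{lem:stab} can be realized inside $\cC$. Its virtual dimension exceeds $-\omega_0-L_0\ge-\beta\sigma$, so the Claim gives $h(\cC)=0$.
\end{proof}

\section{Two kinds of limits of fat flats}\label{sec:limits}

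Fix a basic type $(k,\mu)$. An \emph{$M$-limit} is a scheme in the closure, in the Hilbert scheme, of the locus of disjoint unions of $M$ flats of dimension $k$ and multiplicity $\mu$. Projective transforms and flat limits of $M$-limits are $M$-limits. The disjoint union of an $M$-limit and an $M'$-limit is an $(M+M')$-limit.

If $M$ is bounded, then all $M$-limits are bounded, and the degree $d$ parts of their ideals vary continuously. By semicontinuity, replacing $M$ general fat flats in a configuration by an $M$-limit disjoint from $\Lambda_0$ preserves $v$ and cannot decrease $h$.

\subsection{Limits with large embedded components}

For a homogeneous ideal $I$, the \emph{arithmetic degree in dimension $t$} is
$$\sum_\fp\deg\fp\cdot\operatorname{length}H^0_\fp\big((S/I)_\fp\big),$$
where the sum is over the primes defining subvarieties of dimension $t$. It does not decrease when $I$ is replaced by an initial ideal \cite[Theorem 2.3]{STV95}.

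\begin{lemma}\label{lem:segre}
For $M>\mu$ there is an $M$-limit defined by a saturated strongly stable monomial ideal whose arithmetic degree in dimension $k-j$ is at least $\binom{M-\mu+j}{j+1}$ for all $1\le j\le k$.
\end{lemma}

\begin{proof}
Use coordinates $x_0,\dots,x_k,y_0,\dots,y_{n-k-1}$, and note that $n-k-1\ge k$. For $a\in\K$ let $F_a$ be the flat given by $y_l=ax_l$ for $l\le k$ and $y_l=0$ for $l>k$. These flats are disjoint, and their union is dense in a Segre variety. Its ideal $\Sigma$ is generated by the minors $x_iy_l-x_ly_i$ for $i<l\le k$ and the variables $y_l$ for $l>k$. Order monomials so that larger $y$-degree comes first, with ties broken lexicographically. The given generators are a Gr\"obner basis, so
$$\ini\Sigma=(x_iy_l: i<l\le k)+(y_l:l>k).$$

Let $I=\bigcap_aI_{F_a}^\mu$, for $M$ distinct values of $a$, and put $J=\ini I$. The ideal $I$ contains $\Sigma^\mu$ and the forms $\prod_a(y_l-ax_l)^\mu$ for $l\le k$. So $J$ contains $(x_iy_l)^\mu$ for $i<l\le k$, and a power of each $y_l$. On the other hand, suppose that the initial monomial of $f\in I$ has $y$-degree less than $M$. Then $f|_{F_a}$ is a polynomial in $a$ of degree less than $M$ with $M$ zeros, so $f\in\Sigma$. Thus every monomial of $J$ of $y$-degree less than $M$ lies in $\ini\Sigma$.

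Let $\fp$ be generated by $x_0,\dots,x_{j-1}$ and all the $y_l$. Consider the $\binom{M-\mu+j}{j+1}$ monomials in $y_0,\dots,y_j$ of degree less than $M$ that are divisible by $y_j^\mu$. In $S/J$ each is annihilated by a power of $\fp$. None of their products with monomials in $x_j,\dots,x_k$ lies in $\ini\Sigma$, so none of these products lies in $J$. Hence $J$ has the required arithmetic degrees. Now take the saturation of a generic initial ideal of $J$.
\end{proof}

Let $M$ be bounded and let $Y$ be this limit, written in coordinates $x_0,\dots,x_n$. It is supported on $\{x_0=\dots=x_{n-k-1}=0\}$. We choose the coordinates so that $\Lambda_0\subset\{x_{n-k}=\dots=x_n=0\}$, and then $Y$ is small. For $0\le t<k$ let $Y'\subset Y$ be obtained by removing all components of dimension at most $t$. By strong stability, $I_{Y'}$ is generated by the monomials obtained from the generators of $I_Y$ by setting the last $t+2$ variables equal to $1$.

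Let $H=\GL_{t+2}$ act on these last $t+2$ variables, and let $\fp$ be the ideal generated by the others. Then $H\subset G$, and $H$ fixes $Y'$ and $\fp$. So $H$ moves the embedded components of dimension at most $t$ and keeps the rest of $Y$ in place. Strong stability also gives
\begin{equation}\label{eq:pb}
I_{Y'}\cap\fp^b\subset I_Y,
\end{equation}
where the bounded number $b$ is twice the largest degree of a minimal generator of $I_Y$. Finally, if $a_t$ is the arithmetic degree of $Y$ in dimension $t$, then
\begin{equation}\label{eq:ell}
c(Y)-c(Y')=a_t\,d^t/t!+O^*(d^{t-1}).
\end{equation}

\subsection{Limits that differ in one condition}

The next construction is based on the addition of staircases in collisions of fat points, as used by Hirschowitz and \'Evain; see \cite{Eva07}. The staircases are chosen so that their steps coincide in exactly one place.

\begin{lemma}\label{lem:switch}
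There are two distinct $(2\mu+4)$-limits $Z_1,Z_2$, supported on the same union of at most two $k$-flats, whose intersection $Z_0$ has colength one in each of them.
\end{lemma}

\begin{proof}
If $k\ge1$, take affine coordinates $t,y,z$, $p=(p_1,\dots,p_{k-1})$, $q=(q_1,\dots,q_{k-1})$ and $w=(w_1,\dots,w_{n-2k-1})$, and put $R=\K[t]$. If $k=0$, take only $y,z$ and $w=(w_1,\dots,w_{n-2})$, and put $R=\K$. Let $F_1$ and $F_2$ be the $k$-flats $\{y=z=q=w=0\}$ and $\{y=z=p=w=0\}$.

Let $b$ be a function from the monomials $u$ in $y,p,q,w$ to $\mathbb N$, nonincreasing with respect to divisibility. It defines the monomial ideal $J_b=\bigoplus_u u\,z^{b(u)}R[z]$. If $J_b$ is translated to $z=\varepsilon$ and intersected with $J_{b'}$, the result is
\begin{equation}\label{eq:add}
\bigoplus_u u\,(z-\varepsilon)^{b(u)}z^{b'(u)}R[z],\qquad\text{which tends to $J_{b+b'}$ as $\varepsilon\to0$.}
\end{equation}
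For $u=y^ip^\pi q^\rho w^\tau$ put
\begin{align*}
b_1(u)&=\big(\mu-\lfloor i/2\rfloor-|\rho|-|\tau|\big)_+,\\
b_2(u)&=\big(\mu-\lfloor i/2\rfloor-|\pi|-|\tau|\big)_++\big(\mu-\lfloor i/(2\mu)\rfloor-|\pi|-|\tau|\big)_+,
\end{align*}
where $x_+=\max\{x,0\}$.

\medskip\noindent\emph{Step 1: two monomial limits.} When $l$ points of multiplicity $\mu$ collide along the $y$-axis, the limit is the $\mu$-th power of the ideal generated by $y^l$ and the other variables. Hence $J_{b_1}=(y^2,z,q,w)^\mu$ defines the cylinder along $F_1$ over a limit of $2$ fat points. By \eqref{eq:add}, $J_{b_2}$ defines the cylinder along $F_2$ over a limit of $2+2\mu$ fat points. Parallel affine fat flats are the affine part of a limit of disjoint ones, and flat limits commute with restriction to the affine chart. So there are a $2$-limit $X_1$ and a $(2\mu+2)$-limit $X_2$, supported on $F_1$ and $F_2$, with affine ideals $J_{b_1}$ and $J_{b_2}$. Passing to initial ideals does not change the affine parts, so we may take $X_1$ and $X_2$ monomial.

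\medskip\noindent\emph{Step 2: one moving generator.} Put $J=J_{b_1+b_2}$. When $u$ is replaced by $yu$, each of the three summands of $b_1+b_2$ drops by at most one. All three drop only for $u=y^{2\mu-1}$. The values of $b_1+b_2$ at $y^{2\mu-2},y^{2\mu-1},y^{2\mu},y^{2\mu+1}$ are $\mu+2,\mu+2,\mu-1,\mu-1$. Put
$$e_1=y^{2\mu}z^{\mu-1}\in J,\qquad e_2=y^{2\mu-1}z^{\mu+1}\notin J,$$
and let $J^-$ be the $R$-span of the monomials of $J$ in $y,z,p,q,w$ other than $e_1$. By these observations, the derivation $\partial=z^2\,\partial/\partial y$ preserves $J_{b_2}$ and $J^-$, and we have $\partial e_1=2\mu e_2$ and $\partial e_2\in J^-$. For $f\in R$ the automorphism $\phi_f=\exp(f\partial)$, which sends $y$ to $y+fz^2$, therefore fixes $J_{b_2}$ and satisfies
\begin{equation}\label{eq:pencil}
\phi_f(J)=J^-\oplus R\,(e_1+2\mu fe_2).
\end{equation}

Let $f$ be a constant if $k=0$, and let $f=\lambda(t-a)$ with $\lambda\ne0$ if $k\ge1$. The image under $\phi_f$ of the translate of $J_{b_1}$ to $z=\varepsilon$ is
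$$\big((y+f\varepsilon^2)^2,\ z-\varepsilon,\ q,\ w\big)^\mu .$$
This is the affine ideal of $\gamma_\varepsilon X_1$, for an affine linear transformation $\gamma_\varepsilon$ tending to the identity. For $\varepsilon\ne0$ the schemes $\gamma_\varepsilon X_1$ and $X_2$ are disjoint in $\P^n$. By \eqref{eq:add}, their union tends to a $(2\mu+4)$-limit $Z(f)$ with affine ideal $\phi_f(J)$. For $k=0$ we take $Z_1=Z(0)$ and $Z_2=Z(1)$, and \eqref{eq:pencil} finishes the proof.

\medskip\noindent\emph{Step 3: the case $k\ge1$.} Outside the line $F_1\cap F_2$, the scheme $Z(f)$ coincides with $X_1\cup X_2$. Letting $\lambda\to\infty$ we obtain a limit $Z_a$ with the same property and with affine ideal
$$J^-\oplus R\,(t-a)e_2 .$$
Let $o$ be the point at infinity of the line $F_1\cap F_2$. Away from $o$, the scheme $Z_a$ is invariant under the torus that scales $y,z,p,q,w$. We replace it by a fixed point in its orbit closure, which changes it only at $o$. Near $o$ its ideal is now graded in all $n-1$ coordinates normal to the line. Each graded piece is an ideal of the local ring of the line at $o$, so the ideal is monomial in local coordinates. There are only countably many such ideals. We can therefore choose $a_1\ne a_2$ for which $Z_{a_1}$ and $Z_{a_2}$ agree at $o$. These two schemes differ only in the position of one embedded point of length one, as required.
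\end{proof}

After a general projective transformation we may assume that $Z_1$ and $Z_2$ are disjoint from $\Lambda_0$. Then $Z_0$, $Z_1$, $Z_2$ and $Z_1\cup Z_2$ are small, with costs $c(Z_0)$, $c(Z_0)+1$, $c(Z_0)+1$ and $c(Z_0)+2$.

\section{The proof of the Main Theorem}\label{sec:proof}

The fat flats $m_1\Lambda_1,\dots,m_s\Lambda_s$ form a configuration of basic members. So the Main Theorem amounts to the following statement.

\begin{theorem}[Maximal rank]\label{thm:rank}
Every configuration $\cC_X$ of basic members satisfies $h(\cC_X)=\max\{0,v(\cC_X)\}$.
\end{theorem}

By Proposition~\ref{prop:window} we may assume that $v(\cC_X)<\omega_0$. Then $\cC_X$ has total cost at least $\sigma/2$. Hence some basic type $(k,\mu)$, which we now fix, has at least
\begin{equation}\label{eq:supply}
\frac{\sigma}{2nm^{n+1}(d+1)^k}
\end{equation}
members.

We define pairs of schemes $Y_i\supset Y_i'$ for $1\le i\le2k$. They depend on a bounded integer $M\ge2m+4$, chosen below. For $1\le j\le k$ let $Y_{2j-1}$ be the $M$-limit and $Y_{2j}$ the $(\mu+1)$-limit given by Lemma~\ref{lem:segre}. In both cases $Y_i'$ is obtained by removing the components of dimension at most $k-j$. We regard the $Y_i$ as $2k$ different auxiliary types and put $\ell_i=c(Y_i)-c(Y_i')$.

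There is a bounded integer $B\ge2m+4$, \emph{independent of $M$}, with the following three properties. The second comes from \eqref{eq:ell} and Lemma~\ref{lem:segre}.
\begin{enumerate}
\item[(B1)] $\omega_0\le Bd^{2r}$, and $L_0+2n(M+1)m^n(d+1)^r\le\Gamma:=BMd^r$.
\item[(B2)] $\ell_{2j-1}\ge M^{j+1}d^{k-j}/B$, and $d^{k-j}/B\le\ell_{2j}\le Bd^{k-j}$.
\item[(B3)] For $N:=\lfloor d^{n-k}/(BM)\rfloor$, the number $n^2NM$ is at most \eqref{eq:supply}, and $n^2N(M+1)m^n(d+1)^k\le2^{-2k}\delta\sigma$.
\end{enumerate}
We take $M=12B^4$ and put $\omega_i=(\ell_i+2)\Gamma$ for $1\le i\le2k$.

\begin{lemma}\label{lem:numbers}
We have $N\ell_i\ge2\omega_{i-1}$ and $N\ge\ell_i+1$ for $1\le i\le2k$. Moreover $N\ge4\omega_{2k}+2$.
\end{lemma}

\begin{proof}
We use $N\ge d^{n-k}/(2BM)$ and $k+r\le2r\le n-1$. For $i=1$,
$$N\ell_1\ge Md^{n-1}/(2B^2)\ge2Bd^{2r}\ge2\omega_0 .$$
For $i=2j$ we have $N\ell_i\ge d^{n-j}/(2B^2M)$, while $\omega_{i-1}=O^*(d^{k-j+r})=O^*(d^{n-j-1})$. For $i=2j+1$ with $j\ge1$,
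$$N\ell_i\ge\frac{M^2d^{n-j-1}}{2B^2}\ge6B^2Md^{k-j+r}\ge2\omega_{i-1}.$$
Finally, each $\ell_i$ and $\omega_{2k}$ is $O^*(d^{n-k-1})$. For $k=0$ this reads $\omega_0=O^*(d^{n-1})$.
\end{proof}

The alternation of large and small limits is needed when $n=2k+1$. In that case the two sides of the inequality for odd $i$ have the same order in $d$, and only the power of $M$ makes it hold.

\begin{definition}
A configuration has \emph{level $i$}, where $0\le i\le2k$, if
\begin{itemize}
\item besides basic types it involves at most $2n-i$ auxiliary types, each of cost at most $(M+1)m^n(d+1)^r$;
\item its load is at most $2^{-i}\delta\sigma$;
\item it has at least $(i+1)N$ members of each of the types $Y_1,\dots,Y_i$.
\end{itemize}
\end{definition}

By (B1), a round of such a configuration costs at most $\Gamma$. The next theorem, proved in Subsection~\ref{sec:levels}, is the statement that shrinks the critical range.

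\begin{theorem}\label{thm:levels}
A configuration $\cC$ of level $i$ is independent if $v(\cC)\ge\omega_i$, and has $h(\cC)=0$ if $v(\cC)\le-\omega_i$.
\end{theorem}

We also use Rado's theorem \cite{Rad42} in its defect form. Let $\Phi_1,\dots,\Phi_N$ be nonempty finite sets of vectors. Then the largest possible rank of a family containing one vector from each $\Phi_j$ is
$$\min_{U\subset\{1,\dots,N\}}\Big(\operatorname{rank}\bigcup_{j\in U}\Phi_j+N-|U|\Big).$$

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $v=v(\cC_X)$ and $\omega=\omega_{2k}$. Specialize disjoint groups of members of type $(k,\mu)$ to $(2k+1)N$ general translates of each of $Y_1,\dots,Y_{2k}$. Specialize $N$ further groups to schemes $g_jZ_{e_j}$, where $g_j\in G$ is general and $e_j\in\{1,2\}$ is still to be chosen. There are enough flats for this by (B3). By semicontinuity it suffices to choose the $e_j$ so that the resulting $h$ is at most $\max\{0,v\}$.

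All configurations below have at most $2k+2\le2n-2k$ auxiliary types, and they have level $2k$ by (B3). If $|v|\ge\omega$, take all $e_j=1$ and apply Theorem~\ref{thm:levels}. So assume that $|v|<\omega$.

For $U\subset\{1,\dots,N\}$ let $\cC_U$ be the configuration in which the $j$-th of the last $N$ groups is replaced by $g_j(Z_1\cup Z_2)$ for $j\in U$, and by $g_jZ_0$ otherwise. Its virtual dimension is $v+N-2|U|$. Each of $g_jZ_1$ and $g_jZ_2$ defines one linear form on $W(\cC_\emptyset)$. By Rado's theorem, the smallest value of $h$ over all choices of the $e_j$ is
$$\max_U\big(h(\cC_U)-N+|U|\big).$$
We estimate each term with Theorem~\ref{thm:levels}.
\begin{itemize}
\item If $v(\cC_U)\ge\omega$, the term equals $v-|U|\le v$.
\item If $v(\cC_U)\le-\omega$, the term equals $|U|-N\le0$.
\item Otherwise $|U|<N/2+\omega$. Since $v+N\ge\omega$, there is a subset $U'\subset U$ with $v(\cC_{U'})\in\{\omega,\omega+1\}$. So $h(\cC_U)\le h(\cC_{U'})\le\omega+1$. The term is then at most $2\omega+1-N/2$, which is nonpositive by Lemma~\ref{lem:numbers}.
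\end{itemize}
The maximum is thus at most $\max\{0,v\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}\label{sec:levels}

We use induction on $i$. The case $i=0$ is Proposition~\ref{prop:window}. Let $i\ge1$ and write $Y,Y',\ell$ for $Y_i,Y_i',\ell_i$. Let $t=k-\lceil i/2\rceil$, and let $H,\fp,b$ be as in the discussion after Lemma~\ref{lem:segre}. We write $\cD+Y$ for a configuration $\cD$ with one more member of type $Y$.

For a configuration $\cD$ and a new general element $g\in G$, let $P(\cD;g)$ be the space of linear forms on $V\cap I_{gY'}$ that vanish both on $V\cap I_{gY}$ and on $W(\cD)\cap I_{gY'}$. Its dimension $p(\cD)$ counts the conditions that the embedded components fail to impose:
\begin{equation}\label{eq:p}
h(\cD+Y)=h(\cD+Y')-\ell+p(\cD),\qquad 0\le p(\cD)\le\ell .
\end{equation}
It does not decrease when members are added to $\cD$, or when a member of type $Y'$ is enlarged to $Y$.

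Let $\cC$ have level $i$. It also has level $i-1$, so we may assume that $|v(\cC)|<\omega_{i-1}$. Call a configuration \emph{near} $\cC$ if it involves only types occurring in $\cC$, and its number of members of each type differs from that in $\cC$ by at most $\ell+1$. By Lemma~\ref{lem:numbers}, a configuration near $\cC$ has at least $iN$ members of each of $Y_1,\dots,Y_i$. Its load exceeds that of $\cC$ by at most $O^*(d^{2r})$.

\begin{lemma}\label{lem:positive}
If $\cD$ is near $\cC$, is dependent, and has $v(\cD)>-\omega_{i-1}$, then $p(\cD)>0$.
\end{lemma}

\begin{proof}
Replace $N$ members of type $Y$ by the corresponding translates of $Y'$. The result has level $i-1$. Its virtual dimension is $v(\cD)+N\ell\ge\omega_{i-1}$ by Lemma~\ref{lem:numbers}, so it is independent. Now restore the $N$ members one at a time. If $p(\cD)$ were zero, then by monotonicity and \eqref{eq:p} each step would preserve independence, and $\cD$ would be independent.
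\end{proof}

The key point is that a defect which has stabilized forces far more vanishing than was imposed.

\begin{lemma}\label{lem:spread}
If $\cD$ is near $\cC$, $v(\cD)<\omega_{i-1}$ and $p(\cD)=p(\cD^+)>0$, then $h(\cD+Y)=0$.
\end{lemma}

\begin{proof}
As in the proof of Lemma~\ref{lem:stab}, the equality $p(\cD)=p(\cD^+)$ shows that $P(\cD;g)$ is unchanged when one member of $\cD$ is replaced by a new one of the same type. So it does not depend on the positions of the members. The space $g^{-1}P(\cD;g)$ is also unchanged when $g$ and all members are translated by one element of $G$. Hence $P(\cD;g)=gP_0$ for a fixed nonzero space $P_0\subset(V\cap I_{Y'})^*$.

For $\gamma\in H$ we have $g\gamma Y'=gY'$. Therefore $W(\cD)\cap I_{gY'}$ is annihilated by $g\gamma P_0$ for general $\gamma\in H$, and so by the translate under $g$ of the whole $H$-module generated by $P_0$. By \eqref{eq:pb}, this module lies in the dual of
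$$(V\cap I_{Y'})/(V\cap I_{Y'}\cap\fp^b)\subset[S/\fp^b]_d .$$
As an $H$-module, $[S/\fp^b]_d$ is a direct sum of the irreducible spaces of forms of degree $d-e$ in $t+2$ variables, with $0\le e<b$. Choose an irreducible submodule $Q$ of the module generated by $P_0$. Its dimension $u$ satisfies
$$\binom{d-b+t+1}{t+1}\le u\le\binom{d+t+1}{t+1}\le(d+1)^k .$$
Since $\ell=O^*(d^t)$, we have $\ell/u=O^*(d^{-1})$.

Let $T\subset V^*$ be the preimage of $Q$. It has cost $c(Y')+u=c(Y)+u-\ell$, which is at most $(M+1)m^n(d+1)^r$. It is an auxiliary type, with the small scheme defined by $I_{Y'}\cap\fp^b$ as its envelope. We have shown that $W(\cD)\cap I_{gY'}$ is annihilated by $gT$.

The members of type $Y$ in $\cD+Y$ play symmetric roles. So $W(\cD+Y)$ is annihilated by $g_jT$ for \emph{every} member $g_jY$ of this type. Let $\cD'$ be obtained from $\cD+Y$ by replacing
$$N'=\left\lceil\frac{2\omega_{i-1}}{u-\ell}\right\rceil$$
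of these members $g_jY$ by $g_jT$. Then $W(\cD+Y)\subset W(\cD')$ and $v(\cD')\le-\omega_{i-1}$. By Lemma~\ref{lem:numbers}, $N'\le1+N\ell/(u-\ell)=O^*(d^{n-k-1})$. So there are enough members to replace, and the load grows only by $O^*(d^{n-1})$. The type $T$ does not depend on the positions of the members, so $\cD'$ is a configuration of level $i-1$. By induction $h(\cD')=0$.
\end{proof}

\subsubsection*{The case $v(\cC)\ge\omega_i$}

Suppose that $\cC$ is dependent. Then $p(\cC)>0$ by Lemma~\ref{lem:positive}. Since $p\le\ell$, after adding fewer than $\ell$ rounds we reach a configuration $\cD$ with $p(\cD)=p(\cD^+)>0$. It is near $\cC$, and $v(\cD)\le v(\cC)<\omega_{i-1}$. So Lemma~\ref{lem:spread} gives $h(\cD+Y)=0$. But $v(\cD+Y)\ge\omega_i-\ell\Gamma>0$, a contradiction.

\subsubsection*{The case $v(\cC)\le-\omega_i$}

Delete from $\cC$ exactly $\ell+1$ members of each type, or all of them if there are fewer. The result $\cC_0$ is near $\cC$ and satisfies
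$$-\omega_{i-1}<v(\cC_0)\le-\omega_i+(\ell+1)\Gamma<0 .$$
It is therefore dependent, and $p(\cC_0)>0$ by Lemma~\ref{lem:positive}. After adding fewer than $\ell$ rounds to $\cC_0$ we reach a configuration $\cD$, again near $\cC$, with $v(\cD)<0$ and $p(\cD)=p(\cD^+)>0$. Lemma~\ref{lem:spread} gives $h(\cD+Y)=0$. Every type occurring in $\cC_0$ has lost $\ell+1$ members, so $\cD+Y$ can be realized inside $\cC$. Hence $h(\cC)=0$.

This completes the proof of Theorem~\ref{thm:levels}, and with it the proof of the Main Theorem. \qed

\section{Final remarks}

The exponent $A(n)$ comes from Mumford's polynomial and the estimates of Section~\ref{sec:proof}. It is large, and we have not tried to optimize it. Our argument gives no information in low degrees when there are few components. For $m=1$, Corollary~\ref{cor:all} thus leaves finitely many cases of the conjecture of \cite{CCG10} open in each $\P^n$.

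The bound cannot be better than linear in $m$, since two $m$-fold points in the plane fail to have maximal rank in degree $2m-2$ for $m\ge2$. We expect linear growth to be the truth, but we do not prove it.

\begin{conjecture}\label{conj:linear}
For every $n$ there is a constant $C(n)$ such that every general disjoint union of fat flats of multiplicities at most $m$ in $\P^n$ has the expected Hilbert function in all degrees $d\ge C(n)\,m$.
\end{conjecture}

Letting $m$ tend to infinity for a fixed large number of flats, Conjecture~\ref{conj:linear} would imply the Nagata type conjecture of \cite{DHST14} on Waldschmidt constants of flats. For points, the latter follows from the recent theorem of OpenAI on multipoint Seshadri constants; see \cite{Ito26}. A proof of Conjecture~\ref{conj:linear} needs a further idea, because our last step uses a number of flats that grows with $m$.

\end{document}
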